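# Network cross-validation under arbitrary edge dependence

Claude

*Autonomous unpublished manuscript*

## Abstract

Holding out node pairs is a standard way to choose a network model, but its guarantees assume that edges are independent, at least given latent variables. We show that this assumption can be dropped altogether. Consider any distribution of a network with about $m$ edges and any list of $Q$ fitting procedures. Edge cross-validation with $R$ nested splits of random size selects a procedure that estimates the conditional link probabilities almost as well as the best one, with a remainder of order $\log Q+(m\log Q/R)^{1/2}$ in total squared error. No other splitting scheme or estimator improves on this rate. Splits of a fixed size can fail with three candidates, while the independent sampling of Li, Levina and Zhu is uniformly consistent exactly when $\log Q=o(m^{1/2})$. The upper bounds extend to the deviance loss and remain informative at bounded degree.

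## 1. Introduction

Network models fall roughly into two families. In block models, latent space models and graphon models, edges are independent given some attributes of the nodes. In exponential random graph models (Frank & Strauss, 1986), models with prescribed degrees, and models of triadic closure, edges affect one another directly. An analyst with one observed network rarely knows which family is appropriate, so a general tool for model selection should not presuppose the answer.

Cross-validation is the natural candidate. Following Hoff (2008) and Chen & Lei (2018), Li, Levina & Zhu (2020) proposed edge cross-validation (ECV), which trains on a random sample of node pairs and tests on the rest. They proved that it does not underfit in low-rank models with independent edges, and left other types of random graphs as an open direction. Later work has added penalties (arXiv:2506.14244), subnetwork sampling (Chakrabarty et al., 2025) and data fission (Wang & Wang, 2026), still with independent edges. Yin et al. (2019) select exponential random graph models by predicting held-out pairs, and evaluate the method empirically.

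Independence is central to the usual argument. Given the training data, the test loss is a sum of independent terms, so it concentrates for all candidates at once (van der Vaart et al., 2006; Arlot & Celisse, 2010). Without independence, the whole test set may carry only one random bit. A poor candidate that guesses this bit then looks perfect.

Existing theory for dependent data either specifies the dependence (Rabinowicz & Rosset, 2022; Young, 2026), or refits after every observation so that the errors form a martingale (Dawid, 1984; Benkeser et al., 2018). We know of no guarantee that covers a few splits of an arbitrary random graph.

This paper gives such a guarantee and determines the best possible one. We make no assumption of low rank, mixing, exchangeability or algorithmic stability. What matters is how the size of the training set is chosen. If it is fixed, no method works in general. If pairs are sampled independently, as in ECV, the small fluctuations in size already give consistency for every network distribution. If the training proportion is itself randomized and the splits are nested, ECV is minimax rate-optimal among all splitting schemes.

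## 2. Edge cross-validation without independence

### 2.1. Notation and model

Consider a network on $n\ge3$ nodes, with $N=n(n-1)/2$ node pairs indexed by $e$. Let $A_e\in\{0,1\}$ indicate an edge, let $|A|=\sum_eA_e$, and let $A_\Omega$ denote the entries in a set of pairs $\Omega$. The distribution of $A$ is arbitrary. We describe it only by a number $m\in[1,N]$ such that
$$\mathbb E|A|^2\le m^2 .$$
The value $m=N$ is always allowed, and for a network of average degree $d$ one should think of $m\approx nd/2$.

A *splitting scheme* $\mathcal S$ is generated independently of $A$. It specifies training sets $\Omega_1,\dots,\Omega_R$ and test weights $\omega_{re}\ge0$ satisfying
$$\omega_{re}=0\quad(e\in\Omega_r),\qquad \mathbb E\sum_{r=1}^R\omega_{re}=1\quad\text{for every }e. \tag{1}$$
The second condition puts errors on the scale of a sum over all pairs. The best possible prediction in split $r$ is the conditional link probability
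$$M_{re}=\mathbb P(A_e=1\mid\mathcal S,A_{\Omega_r}).$$
This is our target, and it has a familiar meaning in the following settings.

1. *Independent edges.* On held-out pairs, $M_{re}=\mathbb EA_e$ is the usual probability matrix.
2. *Exponential random graph models.* Here $M_{re}$ is the probability that the true model assigns to an edge given the retained pairs, the quantity estimated by Yin et al. (2019).
3. *Other random graphs.* For growth models, or the exchangeable models of Crane & Dempsey (2018) and Lauritzen et al. (2018) on a given node set, $M_{re}$ may be intractable. It is still the optimal link predictor, and the procedure never computes it.

A *candidate* is any rule that maps $(\Omega,A_\Omega)$ to predictions in $[0,1]$. Examples are low-rank matrix completion with a given rank, a fitted block model, and a fitted exponential random graph model. There are $Q\ge2$ candidates, and $f^q_{re}$ is the prediction of candidate $q$ for pair $e$ in split $r$.

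The loss $D$ is either the squared error $(a-b)^2$ or the Poisson deviance
$$D_1(a,b)=a\log(a/b)-a+b .$$
The deviance is more informative when link probabilities are small. When it is used, predictions are truncated to $[1/N,1]$. The cross-validation criterion and the risk are
$$L(f)=\sum_{r,e}\omega_{re}D(A_e,f_{re}),\qquad \mathcal R(f)=\sum_{r,e}\omega_{re}D(M_{re},f_{re}).$$
Cross-validation returns a minimizer $\hat q$ of $L(f^q)$, with ties broken by a fixed rule.

### 2.2. The procedure

In the *independent sampling* scheme of Li et al. (2020), each pair enters each $\Omega_r$ independently with a fixed probability $p\in(0,1)$. Held-out pairs have weight $1/\{R(1-p)\}$.

Its limit with many splits is the *complete* scheme. This uses every set $\Omega$, and gives each $e\notin\Omega$ the weight $p^{|\Omega|}(1-p)^{N-|\Omega|-1}$. The risk is then the expected error on a fresh random split of the same network.

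The scheme that turns out to be optimal is the following.

**Algorithm 1 (Nested ECV).** Input: a network $A$, a loss $D$, $Q$ candidates, the number of splits $R$, and a test proportion $\Delta\in(0,1/2]$.

1. Draw $\zeta$ and labels $\xi_e$, one for each pair, independently and uniformly from $[0,1]$.
2. Put $\kappa=\Delta/R$. For $r=1,\dots,R+1$, let $p_r=1-2\Delta+(r-1+\zeta)\kappa$ and $\Omega_r=\{e:\xi_e\le p_r\}$.
3. For $r=1,\dots,R$:
   - (a) fit every candidate on $\Omega_r$;
   - (b) evaluate it on $T_r=\Omega_{r+1}\setminus\Omega_r$, with weights $\omega_{re}=\mathbf 1\{e\in T_r\}/\Delta$.
4. Return $\hat q=\arg\min_qL(f^q)$.

Here $\mathcal S$ consists of $\zeta$ and $\Omega_1,\dots,\Omega_{R+1}$. It does not include the individual labels.

**Remark 1.** Each candidate is fitted $R$ times, and $R=1$ is allowed. With $\Delta=0.05$, every training proportion $p_r$ is at least $0.9$. As $R\to\infty$ the algorithm becomes progressive validation (Blum et al., 1999) in a random order, which is related to the marginal likelihood (Fong & Holmes, 2020). Martingale arguments cover that limit. The difficulty lies in large test sets.

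**Remark 2.** The proofs do not use the fact that the indices are node pairs, so the results hold for directed networks and other binary arrays. Covariates and randomized candidates are handled by conditioning.

### 2.3. Theoretical justification

Let $\Lambda=1$ for the squared error and $\Lambda=(\log n)^{3/2}$ for the deviance. We say that the *oracle inequality holds with remainder $\gamma$* if
$$\mathbb E\,\mathcal R(f^{\hat q})\le(1+\varepsilon)\,\mathbb E\min_q\mathcal R(f^q)+\frac{\gamma}{\varepsilon}\qquad\text{for all }\varepsilon\in(0,1]. \tag{2}$$

**Theorem 1 (Nested ECV).** *There is an absolute constant $C$ such that, for every distribution of $A$ and every list of candidates, Algorithm 1 satisfies (2) with*
$$\gamma=\frac{C\Lambda}{\Delta}\left\{\log Q+\left(\frac{m\log Q}{R}\right)^{1/2}\right\}.$$

The term $\log Q$ is the usual cost of selection with independent data. The second term is the entire cost of dependence. Predicting zero everywhere has expected squared risk at most $m$, so we call a scheme *consistent* if its remainder is $o(m)$.

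With one split and polynomially many candidates, the remainder is $(nd)^{1/2}$ up to logarithms. Whenever the best expected risk is of larger order than $\gamma$, the ratio of the two expected risks in (2) tends to one.

The original ECV is also valid without any change, at a slower rate.

**Theorem 2 (Independent sampling).** *There is a constant $C_p$ depending only on $p$ such that, for every distribution of $A$ and every list of candidates, (2) holds with*

*(a) $\gamma=C_p\Lambda\,m^{3/4}(\log Q)^{1/2}$ for independent sampling with any number of splits;*

*(b) $\gamma=C_p\Lambda\,m^{1/2}\log Q$ for the complete scheme.*

Both theorems rest on one idea. Choosing a candidate reveals only about $\log Q$ bits about the test set. If those bits change many conditional link probabilities, then a few more observations would reveal them too, and the optimal prediction error would drop steeply. This error decreases with the training proportion and is bounded, so it cannot drop steeply at most proportions. That gives Theorem 1. For Theorem 2 we show that, under independent sampling, revealing extra edges can never make it drop too steeply.

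Several ingredients are borrowed. Controlling selection bias by information is due to Russo & Zou (2016). Averaging over the amount of revealed data underlies the area theorem (Ashikhmin et al., 2004) and the pinning lemma (Montanari, 2008; Raghavendra & Tan, 2012). Our telescoping step is closest to the delayed pinning lemma of Anari et al. (2024).

### 2.4. Optimality

The next result applies to every *estimator* $\hat f=(\hat f_{re})$, meaning any function of the scheme and the entire network. It need not be one of the candidates.

**Theorem 3 (Lower bounds).** *Use the squared error, fix $C_0\ge1$, and let $Q\ge3$ and $m\in[1,N]$ be integers. For every splitting scheme there are $Q$ candidates with the following property. For every estimator $\hat f$, some distribution with $|A|\le m$ satisfies*
$$\mathbb E\,\mathcal R(\hat f)\ge C_0\,\mathbb E\min_q\mathcal R(f^q)+c\min(m,\gamma_*), \tag{3}$$
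*where $c>0$ depends only on $C_0$, and one may take*

*(a) $\gamma_*=\log Q+(m\log Q/R)^{1/2}$ for any scheme with $R$ splits;*

*(b) $\gamma_*=m^{1/2}\log Q+(m\log Q)^{2/3}R^{-1/3}$ for independent sampling, and $\gamma_*=m^{1/2}\log Q$ for the complete scheme;*

*(c) $\gamma_*=m$, if $m=N$ and all training sets have the same nonrandom size.*

Part (a) matches Theorem 1 in $m$, $Q$ and $R$ simultaneously. Part (c) covers leave-one-out and folds of equal size, whether of pairs or of nodes.

A simple case shows what goes wrong in part (c). One observation cannot reliably distinguish a uniformly random graph from one conditioned on the parity of its number of edges. Yet the leave-one-out link probabilities are all $1/2$ in the first model, and all $0$ or $1$ in the second.

The proof replaces parity by linear codes of varying dimension on blocks of pairs. Anari et al. (2024) used distributions of this type for lower bounds in parallel sampling. Table 1 collects the results.

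*Table 1. Order of the worst-case remainder for squared error, to be capped at $m$.*

| Scheme | Upper bound | Lower bound | Consistent exactly when |
|---|---|---|---|
| Fixed size, $m=N$ | $m$ | same | never |
| Independent sampling | $m^{3/4}(\log Q)^{1/2}$ | $m^{1/2}\log Q+(m\log Q)^{2/3}R^{-1/3}$ | $\log Q=o(m^{1/2})$ |
| Complete | $m^{1/2}\log Q$ | same | $\log Q=o(m^{1/2})$ |
| Nested | $\log Q+(m\log Q/R)^{1/2}$ | same, for every scheme | $\log Q=o(m)$ |

## 3. Examples of model selection

### 3.1. Choosing between network models

The list may mix low-rank fits, block models and models with dependent edges, and none of them has to be correct.

**Corollary 1.** *Suppose that $n\to\infty$, $m/n$ is bounded away from zero, $Q$ is at most polynomial in $n$, and the list contains the constant prediction $1/N$. For either loss and each scheme in Theorems 1 and 2, with $\Delta$ or $p$ fixed,*
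$$\mathbb E\{\mathcal R(f^{\hat q})-\min_q\mathcal R(f^q)\}=o(m).$$
*In particular, for any $\delta>0$, the probability of selecting a candidate whose risk exceeds the minimum by $\delta m$ tends to zero.*

This extends the usual protection against underfitting to all network distributions, including those of bounded degree. A model that misses a nonvanishing amount of predictable structure per edge is not preferred to one that captures it.

### 3.2. Parameter tuning in exponential random graph models

Let $P_\theta(a)\propto\nu(a)\exp\{\theta^Tt(a)\}$, where $\nu\ge0$, $\theta\in[-b,b]^k$, the statistics satisfy $|t_i(a)|\le T$, and $b,T\ge1$. Take as candidates the rules $P_\theta(A_e=1\mid A_\Omega)$, with $\theta$ on a grid of mesh $1/(kTn)$.

**Corollary 2.** *Suppose that $A$ follows this model, and let $w=k\log(3bkTn)$. Algorithm 1 with squared error satisfies*
$$\mathbb E\,\mathcal R(f^{\hat q})\le C\Delta^{-1}\{w+(mw/R)^{1/2}\}.$$

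Thus the conditional link probabilities can be learned from one network, even at phase transitions and for degenerate or unidentifiable models. This is a statistical statement, and computing the candidates may be expensive.

## 4. Discussion

Under dependence, cross-validation estimates the ability to predict missing pairs of the same network. This differs from estimating $\mathbb EA$, since a candidate may gain by exploiting local structure such as triangles. Our bounds concern the fits on the training sets, and transferring them to a refit on the full network requires some stability. They also do not separate nested models whose risks differ by less than the remainder.

Two questions about rates remain open. For independent sampling with bounded $R$ and $Q$, we have shown only that the exponent of $m$ lies between $2/3$ and $3/4$. For the deviance, we have not determined whether the logarithmic factors are needed. Finally, the distributions in Theorem 3 are artificial, and it would be useful to know which natural classes of dependent networks allow the remainder $\log Q$ with a single split.

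## Appendix. Proofs

We use two standard facts. For either loss, $\sigma$-fields $\mathcal G\subset\mathcal H$, and a bounded $\mathcal G$-measurable $w\ge0$,
$$\mathbb E\,wD\{A_e,\mathbb E(A_e\mid\mathcal G)\}-\mathbb E\,wD\{A_e,\mathbb E(A_e\mid\mathcal H)\}=\mathbb E\,wD\{\mathbb E(A_e\mid\mathcal H),\mathbb E(A_e\mid\mathcal G)\}. \tag{4}$$
This is the Pythagorean identity for Bregman divergences. Also, for $a,b\in[0,1]$,
$$D(a,b)/2\le D_1(a,b)\le \mathrm{kl}(a,b), \tag{5}$$
where $\mathrm{kl}(a,b)=D_1(a,b)+D_1(1-a,1-b)$ is the Kullback–Leibler divergence between Bernoulli laws.

Let $q^*$ minimize $\mathcal R(f^q)$, and put $U=(\hat q,q^*)$ and $H=2\log Q$. Then $U$ is a function of $(A,\mathcal S)$ taking at most $\exp(H)$ values. Define
$$\mathcal F_r=\sigma(\mathcal S,A_{\Omega_r}),\qquad M^U_{re}=\mathbb E(A_e\mid\mathcal F_r,U),\qquad\Gamma=\mathbb E\sum_{r,e}\omega_{re}D(M^U_{re},M_{re}).$$
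The quantity $\Gamma$ measures how far the selection moves the conditional link probabilities.

### A.1. Proof of Theorem 1

**Lemma 1.** *For every scheme, (2) holds with $\gamma=8\Gamma$ for the squared error, and with $\gamma=9(2+\log N)\Gamma$ for the deviance.*

*Proof.* Write $\hat f=f^{\hat q}$, $f^*=f^{q^*}$, $x=\mathbb E\mathcal R(\hat f)$ and $y=\mathbb E\mathcal R(f^*)$. Let $W=2(\hat f-f^*)$ for the squared error and $W=\log(\hat f/f^*)$ for the deviance. In both cases
$$\mathcal R(\hat f)-\mathcal R(f^*)=L(\hat f)-L(f^*)+\sum_{r,e}\omega_{re}(A_e-M_{re})W_{re}.$$
Since $L(\hat f)\le L(f^*)$ and $W_{re}$ is determined by $\mathcal F_r$ and $U$,
$$x-y\le\mathbb E\sum_{r,e}\omega_{re}(M^U_{re}-M_{re})W_{re}. \tag{6}$$

For the squared error, the Cauchy–Schwarz and triangle inequalities bound the right side by $2\Gamma^{1/2}(x^{1/2}+y^{1/2})$. Hence $x^{1/2}\le y^{1/2}+2\Gamma^{1/2}$, and $x\le(1+\varepsilon)y+8\Gamma/\varepsilon$.

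For the deviance we use
$$(a-b)z\le D_1(a,b)+bz^2\quad(|z|\le1),\qquad a\log^2(a/b)\le(2+\log N)D_1(a,b)\quad(b\ge1/N).$$
The first follows from $D_1\{a,b\exp(z)\}\ge0$ and $\exp(z)-1-z\le z^2$. The second follows, with $z=\log(a/b)\le\log N$, from
$$z^2\le(2+z_+)\{z-1+\exp(-z)\}.$$
For $z\le0$ this is Taylor's inequality. For $z\ge0$ the difference of the two sides is $z-2+(2+z)\exp(-z)$, which vanishes at zero and is increasing.

Take $\lambda=\varepsilon/\{6(2+\log N)\}$, so that $|\lambda W_{re}|\le1$. Apply the first inequality with $z=\lambda W_{re}$, and then the second to
$$W^2\le2\log^2(M/\hat f)+2\log^2(M/f^*).$$
Inequality (6) becomes $x-y\le\Gamma/\lambda+\varepsilon(x+y)/3$. Rearranging proves the claim. ∎

**Lemma 2.** *Let $\psi_0=\sum_e\mathbb ED(A_e,\mathbb EA_e)$. For Algorithm 1,*
$$\Gamma\le4\Delta^{-1}\{H+(\kappa\psi_0H)^{1/2}\}.$$

*Proof.* For a pair $e$, let $S$ contain each other pair independently with probability $t$. Define
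$$\psi(t)=\sum_e\mathbb E\,D\{A_e,\mathbb E(A_e\mid S,A_S)\}.$$
By (4), $\psi$ is nonnegative and nonincreasing, with $\psi(0)=\psi_0$.

Given $\mathcal S$, the labels are independent, each is uniform on an interval, and they are independent of $(A,U)$. For $u\in[0,\kappa]$, let $\mathcal G_{re}(u)$ be generated by $\mathcal S$, all labels except $\xi_e$, and the entries $A_{e'}$ with $e'\ne e$ and $\xi_{e'}\le p_r+u$. Put
$$a_r(u)=\sum_e\mathbb E\big[\mathbf 1\{e\in T_r\}\,D\{A_e,\mathbb E(A_e\mid\mathcal G_{re}(u))\}\big],$$
and define $a_r^U(u)$ by conditioning on $U$ as well.

By (4), $a^U_r$ is nonincreasing. Given $\zeta$, the event $e\in T_r$ has probability $\kappa$ and is independent of $A$ and the other labels. Therefore $a_r(u)=\kappa\,\mathbb E\psi(p_r+u)$. At $u=0$ the labels add no information to $\mathcal F_r$, so
$$\Delta\Gamma=\sum_r\{a_r(0)-a_r^U(0)\}.$$

Let $I_r=I(U;A_{T_r}\mid\mathcal F_r)$ be the conditional mutual information. Since $\mathcal F_{r+1}$ is generated by $\mathcal F_r$ and $A_{T_r}$, the chain rule gives $\sum_rI_r\le H$.

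Conditioning on the labels does not change $I_r$. Apply the chain rule again to the entries of $T_r$, in increasing order of their labels. Given $e\in T_r$, the variable $\xi_e-p_r$ is uniform on $[0,\kappa]$. Thus
$$I_r=\frac1\kappa\int_0^\kappa\sum_e\mathbb E\Big[\mathbf 1\{e\in T_r\}\,\mathrm{kl}\big\{\mathbb E(A_e\mid\mathcal G_{re}(u),U),\,\mathbb E(A_e\mid\mathcal G_{re}(u))\big\}\Big]du .$$
By (4) and (5),
$$\int_0^\kappa\{a_r(u)-a^U_r(u)\}\,du\le2\kappa I_r, \tag{7}$$
and the integrand is nonnegative.

Monotonicity of $a_r^U$ gives
$$a_r(0)-a^U_r(0)\le\{a_r(0)-a_r(u)\}+\{a_r(u)-a^U_r(u)\}.$$
Average this over $u\in[0,s]$, where $0<s\le\kappa$, and use (7) to obtain
$$a_r(0)-a^U_r(0)\le\kappa\,\mathbb E\{\psi(p_r)-\psi(p_r+s)\}+2\kappa I_r/s .$$
The variables $p_1,\dots,p_R$ are uniform on consecutive intervals of length $\kappa$. Summing over $r$,
$$\Delta\Gamma\le\int_{1-2\Delta}^{1-\Delta}\{\psi(t)-\psi(t+s)\}\,dt+\frac{2\kappa H}{s}\le s\psi_0+\frac{2\kappa H}{s}.$$
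Take $s=\min\{\kappa,(2\kappa H/\psi_0)^{1/2}\}$. ∎

For the squared error, $\psi_0\le\mathbb E|A|\le m$. For the deviance, with $\mu_e=\mathbb EA_e$,
$$\psi_0=\sum_e\mu_e\log(1/\mu_e)\le\sum_e(\mu_e\log N+1/N)\le m\log N+1.$$
Since $\kappa\le1/R$, Theorem 1 follows from Lemmas 1 and 2. ∎

### A.2. Proof of Theorem 2

Consider an auxiliary experiment in which each edge is observed with probability $\theta\in(0,1)$ and each non-edge with probability $p$, independently given $A$. Let $Z$ record the observed pairs and their values. Independent sampling is the case $\theta=p$. Varying only the rate for edges is what makes the bounds depend on $m$ rather than $N$.

**Lemma 3.** *Let $v(\theta)=\mathbb E_\theta X_\theta$. Then*
$$|v'(\theta)|\le K\left\{\frac{m}{\theta(1-\theta)}\right\}^{1/2}$$
*in each of the following cases.*

*(i) $X_\theta=\sum_eD\{A_e,\mathbb E_\theta(A_e\mid Z)\}$, with $K=2m$ for the squared error and $K=2m(1+\log N)$ for the deviance.*

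*(ii) $U$ is a function of $A$ and $X_\theta=-\log\mathbb P_\theta(U\mid Z)$, with $K=H+2$.*

*Proof.* The support of $(A,Z)$ is finite and does not depend on $\theta$, and $X_\theta$ is smooth in $\theta$ on this support. In each case $\theta'\mapsto\mathbb E_\theta X_{\theta'}$ is minimized at $\theta'=\theta$. Hence $v'(\theta)=\mathbb E_\theta(X_\theta Y)$, where
$$Y=\frac{(\text{number of observed edges})-\theta|A|}{\theta(1-\theta)}$$
is the score. Since $\mathbb E_\theta Y^2\le m/\{\theta(1-\theta)\}$, it suffices to show that the $L^2$ norm satisfies $\|X_\theta\|_2\le K$.

Write $\pi_e=\mathbb E_\theta(A_e\mid Z)$. By Jensen's inequality, $\|\sum_e\pi_e\|_2\le m$. For the squared error, the claim follows from $0\le X_\theta\le|A|+\sum_e\pi_e$. For the deviance,
$$0\le X_\theta\le2|A|\log N+\sum_e\pi_e+\sum_eA_e\log_+\{1/(N^2\pi_e)\}.$$
Each term of the last sum has second moment at most $N^{-2}\sup_{0<x\le1}x\log^2x\le N^{-2}$. That sum therefore has norm at most one, which proves (i).

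In case (ii), $\mathbb P_\theta(X_\theta>H+t)\le\exp(-t)$, so $\|X_\theta\|_2\le H+2^{1/2}$. ∎

*Proof of Theorem 2.* Fix a split $r$ of the independent sampling scheme. Give each edge outside $\Omega_r$ an independent exponential clock of rate one, and reveal the edge when its clock rings. Let $\mathcal H_u$ be generated by $\mathcal F_r$ and the history up to time $u$. Put
$$a(u)=\sum_e\mathbb E\,D\{A_e,\mathbb E(A_e\mid\mathcal H_u)\},$$
and define $a^U(u)$ by conditioning on $U$ as well. Training pairs contribute zero to both. Thus $(1-p)\Gamma$ is the average of $a(0)-a^U(0)$ over the splits.

By time $u$, each edge has been observed with probability $\theta_u=1-(1-p)\exp(-u)$. The likelihood of $A$ depends on the history only through the observed pairs and their values. Hence $a(u)=v(\theta_u)$, with $v$ as in Lemma 3(i). Since $d\theta_u/du=1-\theta_u$,
$$a(0)-a(u)\le uK(m/p)^{1/2}. \tag{8}$$

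Let $I(u)=I(U;\mathcal H_u\mid\mathcal H_0)$, which is nondecreasing and at most $H$. We claim that
$$\liminf_{\delta\downarrow0}\frac{I(u+\delta)-I(u)}\delta\ge\frac{a(u)-a^U(u)}2 . \tag{9}$$
This is a version of the information identity for Poisson channels (Atar & Weissman, 2012), and we verify it directly.

Let $V=e$ if $e$ is the only edge revealed in $(u,u+\delta]$, and let $V=*$ if the number revealed is not one. The divergence between two probability vectors is the sum of $D_1$ over their coordinates. Dropping the coordinate $*$,
$$I(u+\delta)-I(u)\ge I(U;V\mid\mathcal H_u)\ge\sum_e\mathbb E\,D_1\{\mathbb P(V=e\mid\mathcal H_u,U),\,\mathbb P(V=e\mid\mathcal H_u)\}.$$
For a pair not yet observed, these two probabilities divided by $\delta$ converge to $\mathbb E(A_e\mid\mathcal H_u,U)$ and $\mathbb E(A_e\mid\mathcal H_u)$. For an observed pair the two conditional means agree. The function $D_1$ is homogeneous of degree one and lower semicontinuous. Fatou's lemma, (4) and (5) now give (9).

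The derivative of a monotone function integrates to at most its increment. Therefore $\int_0^\tau\{a(u)-a^U(u)\}\,du\le2H$ for every $\tau>0$. As $a^U$ is nonincreasing, averaging over $u\in[0,\tau]$ as in Lemma 2 and using (8) gives
$$a(0)-a^U(0)\le\tau K(m/p)^{1/2}+2H/\tau .$$
Optimizing over $\tau$ yields
$$(1-p)\Gamma\le2(2HK)^{1/2}(m/p)^{1/4}.$$
Part (a) follows from Lemma 1.

The complete scheme is nonrandom, so there $U$ is a function of $A$ alone. Run the same construction from one fresh training set sampled with probability $p$. Then $(1-p)\Gamma=a(0)-a^U(0)$, and $I(u)=v(p)-v(\theta_u)$ with $v$ as in Lemma 3(ii). Applying (9) at $u=0$,
$$\Gamma\le2|v'(p)|\le2(H+2)\left\{\frac{m}{p(1-p)}\right\}^{1/2}.$$
Part (b) follows from Lemma 1. ∎

### A.3. Proof of Theorem 3

All three parts come from one construction. Put $h=\lceil\log_2(512C_0)\rceil$. Take $B$ disjoint blocks of $\ell$ pairs each. For a pair $e$ in a block, let $s_{re}$ be the number of pairs of that block in $\Omega_r$.

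**Lemma 4.** *Let $j\ge1$ be an integer with $2^j+1\le Q$, and let $\mathcal K$ be a set of $J$ positive integers. Suppose that*
$$(B-1)R(j+2h)/J\le1/(64C_0) \tag{10}$$
*and that, for every pair $e$ in a block,*
$$\mathbb E\sum_r\omega_{re}\mathbf 1\{s_{re}+1,\dots,s_{re}+j\in\mathcal K\}\ge3/4 . \tag{11}$$
*Then there are $Q$ candidates such that every estimator satisfies*
$$\mathbb E\mathcal R(\hat f)-C_0\,\mathbb E\min_q\mathcal R(f^q)\ge\frac{3B\ell j}{1024J}$$
*for some distribution with $|A|\le B\ell$.*

*Proof.* **The distributions.** A *code* assigns to each block a dimension $k\in\mathcal K$, and to each pair $e$ of the block a vector $g_e\in\mathbb F_2^k$. Given a code, draw an independent uniform $y\in\mathbb F_2^k$ for each block and set $A_e=\langle g_e,y\rangle$. Outside the blocks set $A_e=0$. Call this distribution $P$.

The first $\min(j,k)$ coordinates of $y$ are the *secret* of the block. Let $P_b$ be $P$ conditioned on the value $b$ of all the secrets. Write $M$ and $M^b$ for the conditional link probabilities under $P$ and $P_b$.

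Let $\bar g_e$ consist of the last $(k-j)_+$ coordinates of $g_e$. Consider a split in which the training pairs of a block form the set $S$, of size $s$. Under $P$, the entry $A_e$ is determined by the training data if $g_e\in\mathrm{span}(g_S)$, and is uniform otherwise. Under $P_b$ the same holds with $\bar g$ in place of $g$.

Call $e$ *pivotal* in this split if
$$\bar g_e\in\mathrm{span}(\bar g_S),\qquad g_e\notin\mathrm{span}(g_S).$$
At pivotal pairs $M=1/2$ and $M^b=A_e$. Elsewhere $M=M^b$. Call the block *live* in this split if $s-h<k\le s+j+h$.

Let $W$ be the total weight of pivotal pairs over all splits. Let $W_\beta$ be the part of $W$ from block $\beta$, and $W'$ the part for which the block is not live in the split concerned.

**The candidates.** One candidate is $M$. There is one more for each $q\in\mathbb F_2^j$, equal to $M$ except at pivotal pairs of live blocks. At such a pair, write $\bar g_e=\sum_{e'\in S'}\bar g_{e'}$ with $S'\subset S$ chosen by a fixed rule, and predict
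$$\sum_{e'\in S'}A_{e'}+\Big\langle g_e+\sum_{e'\in S'}g_{e'},\,\tilde q\Big\rangle\pmod 2.$$
Here $\tilde q$ is $q$ truncated, or padded with zeros, to length $k$. The prediction equals $A_e$ if $q$ agrees with the secret of the block. Repeat candidates if necessary to obtain $Q$ of them.

Under $P$ the best candidate has risk zero. Under $P_b$, if at most one block is live in any split, we may choose $q$ to agree with its secret. In all cases the squared error at a pair is at most one. Hence
$$\min_q\mathcal R(f^q)\le O:=\frac{W'}4+\sum_\beta W_\beta\mathbf 1\{\text{a block other than }\beta\text{ is live in some split}\}.$$

For any estimator,
$$\frac W4=\sum_{r,e}\omega_{re}(M^b_{re}-M_{re})^2\le2\sum_{r,e}\omega_{re}(\hat f_{re}-M_{re})^2+2\sum_{r,e}\omega_{re}(\hat f_{re}-M^b_{re})^2 .$$
Since $P$ is the average of the $P_b$, the expected risk of $\hat f$ is at least $\mathbb E_{\mathcal S}W/16$ under $P$ or under some $P_b$. For that distribution,
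$$\mathbb E\mathcal R(\hat f)-C_0\,\mathbb E\min_q\mathcal R(f^q)\ge\mathbb E_{\mathcal S}(W/16-C_0O). \tag{12}$$

**The choice of code.** The right side of (12) does not involve the estimator, so it suffices to bound its average over a random code. Choose the dimensions independently and uniformly from $\mathcal K$, and then choose the vectors independently and uniformly. Given the scheme and $k$, the probability that a held-out pair is pivotal satisfies three bounds.

- If $s<k\le s+j$, it is at least $1/8$. The vectors $\bar g_S$ span their whole space with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. Given $g_S$, the vector $g_e$ avoids $\mathrm{span}(g_S)$ with probability at least $1/2$.
- If $k\le s$, it is at most $2^{k-s}$, which bounds the probability that $g_S$ fails to span $\mathbb F_2^k$.
- If $k>s+j$, it is at most $2^{s+j-k}$, which bounds the probability that $\bar g_e\in\mathrm{span}(\bar g_S)$.

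Together with (1) and (11), these give
$$\mathbb EW\ge\frac{3B\ell j}{32J},\qquad\mathbb EW'\le\frac{3\cdot2^{-h}B\ell}{J}\le32\cdot2^{-h}\,\mathbb EW .$$

Given the scheme, the codes of different blocks are independent. Each block is live in some split with probability at most $R(j+2h)/J$. By (10) and the choice of $h$,
$$C_0\,\mathbb EO\le(8C_02^{-h}+1/64)\,\mathbb EW\le\mathbb EW/32 .$$
The right side of (12) therefore has average at least $\mathbb EW/32$, and some code attains this value or more. ∎

*Proof of Theorem 3.* Put $C_1=64C_0(1+2h)$ and $j_0=\lfloor\log_2(Q-1)\rfloor$, which is of order $\log Q$. In each case take $B=\lfloor m/\ell\rfloor$, so that $m/2\le B\ell\le m$. Lemma 4 then gives a bound of order $mj/J$. Condition (10) is automatic if $\ell=m$.

(a) Take
$$j=\min(j_0,m),\qquad\ell=\min\{m,\lceil(C_1mRj)^{1/2}\rceil\},\qquad\mathcal K=\{1,\dots,\ell+j\}.$$
Then $j\le\ell\le J\le2\ell$, and the indicator in (11) always equals one. If $\ell<m$, the left side of (10) is at most $(1+2h)mRj/\ell^2\le1/(64C_0)$. Finally, $mj/J$ is at least a constant times $\max\{j,(mj/R)^{1/2}\}$, which proves (3).

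(b) Take
$$j=\min(j_0,\lfloor m^{1/2}\rfloor),\qquad\ell=\min\{m,\lceil(C_1mRj)^{2/3}\rceil\},$$
with $R=2^N$ for the complete scheme. Then $j\le\ell^{1/2}$. Put $\mu=p(\ell-1)$, and let $\mathcal K$ consist of the positive integers in $(\mu-\ell^{1/2},\,\mu+\ell^{1/2}+j]$. Thus $\ell^{1/2}\le J\le4\ell^{1/2}$.

For both schemes, the distribution of $s_{re}$ under the weighting in (11) is binomial with parameters $\ell-1$ and $p$. Chebyshev's inequality gives (11). If $\ell<m$, the left side of (10) is at most $(1+2h)mRj/\ell^{3/2}\le1/(64C_0)$. Finally, $mj/J$ is at least a constant times $\max\{jm^{1/2},(mj)^{2/3}R^{-1/3}\}$, which proves (3).

(c) If the training size is $t$, take $\ell=N$, $j=1$ and $\mathcal K=\{t+1\}$. Both conditions hold, and $mj/J=N$. ∎

### A.4. Proofs of the corollaries

*Proof of Corollary 1.* By (1), the constant prediction $1/N$ has expected risk at most $m\log N+1$ under either loss. In all three schemes $\gamma\log N=o(m)$. Take $\varepsilon=\{\gamma/(m\log N)\}^{1/2}$ in (2). The last assertion follows from Markov's inequality. ∎

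*Proof of Corollary 2.* The grid has at most $(3bkTn)^k$ points. The derivative of $P_\theta(A_e=1\mid A_\Omega)$ in $\theta_i$ is the conditional covariance of $A_e$ and $t_i(A)$, and is at most $T$ in absolute value. The grid point nearest the true parameter therefore gives predictions within $1/n$ of $M$. Its expected risk is at most $N/n^2\le1$. Apply Theorem 1 with $\varepsilon=1$. ∎
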